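\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Th}{\textsl{Th}}
\newcommand{\SQ}{\operatorname{\textsl{SQ}}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\V}{V^\natural_{\rm 3C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\leg}[1]{\left(\tfrac{#1}{3}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{A Cube Root for Weight One-Half\\ Thompson Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

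\begin{abstract}
Duncan, Harvey and Rayhaun proved that the third tensor power of the 3C-twisted moonshine module is the Borcherds lift of a virtual module of weight one-half for the Thompson group, and stated that no smaller power is such a lift. We prove that the twisted module is itself the lift of a module of weight one-half, with the same levels as penumbral Thompson moonshine. The proof is a $3$-adic analysis of singular moduli. It begins with a proof of their conjectural trace formula, in which one constant has to be corrected. We also determine exactly the classes on which their two weight zero avatars of Thompson moonshine agree.
\end{abstract}

\tableofcontents

\section{Introduction}

Moonshine attaches two families of modular forms to the sporadic simple group $\Th$ of Thompson, one of weight zero and one of weight one-half. Duncan, Harvey and Rayhaun \cite{DHR} related these families by infinite products, at the cost of replacing the weight zero module with its third tensor power. In this paper we remove that power.

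\subsection{Products}

The weight zero module is the twisted sector $\V$ of generalized monstrous moonshine \cite{Que,Car}. After rescaling, its McKay--Thompson series take the form
\begin{equation}
T_g(\tau)=q^{-\frac13}\bigl(1+\tr(g|\mathbf{248})q+\dots\bigr),\qquad T_{\rm 1A}=j^{\frac13}.
\end{equation}
The weight one-half module is the penumbral module $W^{(-3,1)}$, predicted by Harvey and Rayhaun \cite{HR} and shown to exist by Griffin and Mertens \cite{GM}. Its graded dimension is $2\sum_D c(D)q^D+248\,\theta$, where
\begin{equation}\label{eq:f3}
\sum_D c(D)q^D=q^{-3}-248q+26752q^4-85995q^5+\dots.
\end{equation}
The two are linked by Borcherds' identity \cite{Bor}
\begin{equation}\label{eq:bor}
j(\tau)^{\frac13}=q^{-\frac13}\prod_{n>0}(1-q^n)^{c(n^2)}.
\end{equation}

The construction $\SQ$ of \cite{pmp} promotes products like (\ref{eq:bor}) to an operation on virtual modules. Theorem 4.5 of \cite{DHR} produces a virtual $\Th$-module $W_{\rm 3C}$ of weight one-half such that
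\begin{equation}\label{eq:cube}
\SQ(W_{\rm 3C})=(\V)^{\otimes3}.
\end{equation}
It is stated, without proof, in \S~1.6 of op.\ cit.\ that the exponent cannot be lowered. Certainly $W_{\rm 3C}$ is not divisible by $3$, as its components of degrees $5$ and $8$ show.

\subsection{A Cube Root}

Our main result (Theorem \ref{thm:main}) is that there is nevertheless a virtual $\Th$-module $W$ of weight one-half, in the same sense, such that
\begin{equation}\label{eq:root}
\SQ(W)=\V.
\end{equation}
Thus (\ref{eq:bor}) itself is the graded dimension of an identity of $\Th$-modules. Every tensor power of $\V$ is then a lift, and (\ref{eq:cube}) is the case of the third power. The McKay--Thompson series of $W$ need no larger levels than those of $W^{(-3,1)}$.

The construction rests on a dichotomy. We show that $W_{\rm 3C}$, with its traces at elements of order $27$ suitably specified, is divisible by $3$ in every degree $D\not\equiv2\pmod 3$ (Proposition \ref{pro:cong}). The degrees $D\equiv2\pmod3$ are never squares, so $\SQ$ does not see them, and there we may use $W_{\rm 3C}-W^{(-3,1)}$ instead.

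We also sharpen Theorem 4.2 of \cite{DHR}, which says that $\SQ(W^{(-3,1)})$ and $(\V)^{\otimes2}$ have the same McKay--Thompson series at $3$-regular elements. We prove that they agree on exactly thirteen further conjugacy classes (Theorem \ref{thm:zero}).

\subsection{Singular Moduli}

To prove the divisibility we need to control the coefficients of $W_{\rm 3C}$ at non-square degrees. Conjecture 4.8 of \cite{DHR} expresses them as twisted traces of singular moduli. We prove it, with one constant corrected, and extend it to the class 18B (Theorem \ref{thm:tsm}). For elements of order $27$ we define the traces on $W$ by means of a cubic class invariant.

For the identity element the trace formula goes back to Zagier \cite{Zag}. Our method for the other classes is to compare Niebur's Poincar\'e series with Rademacher sums through an identity of Kohnen. This is the method of \cite{BO,MP,DIT} (see also \cite{BL}), adapted here to the multipliers and additional cusps that occur for $\Th$. The Hecke operator argument in \S~\ref{sec:27} is modelled on Zagier's proof of Borcherds' theorem. For earlier $p$-adic studies of traces in level one see \cite{Edi,Gue}.

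We take as input the existence of $W^{(-3,1)}$ and $W_{\rm 3C}$, which was established with computer assistance, and some coefficients tabulated in \cite{DHR}. No further machine computation is needed.

\subsection{Overview}

Notation is collected in \S~\ref{sec:not}, and background is recalled in \S~\ref{sec:pre}. We prove the trace formula in \S~\ref{sec:tra} and treat elements of order $27$ in \S~\ref{sec:27}. The $3$-adic estimates of \S~\ref{sec:val} lead to the divisibility statement in \S~\ref{sec:con}, and the theorems about modules follow in \S~\ref{sec:ava}. We list some open problems in \S~\ref{sec:sum}.

\section{Notation}\label{sec:not}

We use scalar-valued forms, and omit the breves and tildes of \cite{DHR}.

\begin{small}
\begin{list}{}{\itemsep -1pt \labelwidth 16ex \leftmargin 18ex}
\item[$\alpha_Q$] The root in $\HH$ of a positive definite form $Q=[A,B,C]$.
\item[$c_g(D)$] One third of the trace of $g$ on $(W_{\rm 3C})_D$.
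\item[$\chi,\chi'$] The genus character for $-3$, and a companion to it. See \S~\ref{sec:cm}.
\item[$\delta_{m|n}$] This is $1$ if $m$ divides $n$, and $0$ otherwise.
\item[$\ex(x),\,q,\,\theta$] We write $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $\theta=\sum_{n\in\ZZ}q^{n^2}$.
\item[$f_g$] The principal modulus $T_g^3$.
\item[$\Gamma_\infty$] The stabilizer of $\infty$ in $\SL_2(\ZZ)$.
\item[$\lambda^N_D$] A normalized twisted trace. See (\ref{eq:lam}).
\item[$M,h,\psi$] Data attached to the $3$-regular part of $g$. See \S~\ref{sec:mod}.
\item[$R_N,R',R''$] Coefficients of Rademacher sums. See (\ref{eq:R}).
\item[$t,\,U$] We write $U=\eta(\tau)^4/\eta(3\tau)^4$ and $t=U^3$.
\item[$v$] Any valuation of $\overline\QQ$ with $v(3)=1$.
\item[$w_e$] The Atkin--Lehner involution for an exact divisor $e$ of the level.
\item[$\ZZ_{(3)}$] The ring of $3$-integral rationals. Congruences of rationals are taken here.
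\end{list}
\end{small}

\section{Preliminaries}\label{sec:pre}

In \S~\ref{sec:mod} we state the results on $\Th$-modules that we use. We set up traces in \S~\ref{sec:cm} and Rademacher sums in \S~\ref{sec:rad}.

\subsection{Modules}\label{sec:mod}

Say that a weakly holomorphic form of weight $\frac12$ has \emph{level $N$} if it lies in Kohnen's plus space for $\Gamma_0(4N)$ with trivial character. Such forms correspond to two-component forms for $\Gamma_0(N)$ \cite[\S~3.2]{DHR}. Statements about cusps will refer to the latter.

Let $W=\bigoplus_DW_D$ be a virtual $\Th$-module graded by discriminants, and put $F^W_g=\sum_D\tr(g|W_D)q^D$. If every $F^W_g$ has integer coefficients and level $o(g)^2$, then $W$ is a \emph{rational weakly holomorphic module of weight $\frac12$ and index $1$} in the sense of \cite[\S~4.1]{DHR}, with $N_g=o(g)^2$. If also $F^W_g=mq^{-3}+O(q)$ for all $g$, then the McKay--Thompson series of $\SQ(W)$ are
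\begin{equation}\label{eq:SQ}
q^{-\frac m3}\exp\Bigl(-\sum_{n,k>0}\tr(g^k|W_{n^2})\frac{q^{nk}}k\Bigr).
\end{equation}

We use the following known facts. The series $T_g$ have integer coefficients, and are listed together with the invariance groups of the $f_g$ in \cite[Table 9]{DHR}. Both $W^{(-3,1)}$ and $W_{\rm 3C}$ are rational weakly holomorphic modules \cite{GM}, \cite[Theorem 4.5]{DHR}. Write $F^{(-3,1)}_g$ and $3\sum_Dc_g(D)q^D=3q^{-3}+O(q)$ for their McKay--Thompson series. The theorem just cited gives
\begin{gather}
T_g=q^{-\frac13}\exp\Bigl(-\sum_{n,k>0}c_{g^k}(n^2)\frac{q^{nk}}k\Bigr)\quad\text{for all $g$},\label{eq:prod}\\
F^{(-3,1)}_g=2\sum_Dc_g(D)q^D+\tr(g|\mathbf{248})\theta\quad\text{for $3$-regular $g$}.\label{eq:reg}
\end{gather}
A power series with constant term $1$ over the representation ring of $\Th$ factors uniquely as $\prod_n\Lambda_{-q^n}(X_n)$, where the $X_n$ are virtual modules and $\Lambda_z=\sum_kz^k\Lambda^k$. So (\ref{eq:prod}) implies that $g\mapsto c_g(n^2)$ is a virtual character for each $n$. Also $c_g(1)=-\tr(g|\mathbf{248})$.

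We always write $g=xy$, where $x$ is the $3$-part of $g$ and $y$ is its $3$-regular part, and we put $M=o(y)$. Table \ref{tab:sec}, taken from \cite{ATLAS}, lists the $3$-singular classes. Elements of order $27$ have centralizers of order $27$, and their cubes lie in 9B. Elements of order $9$ have cubes in 3B.

\begin{table}[ht]
\centering\small
\caption{The $3$-singular classes of $\Th$.}\label{tab:sec}
\begin{tabular}{lll}\toprule
$y$ & $3$-part of $|C(y)|$ & $xy$, with the class of $x$ in parentheses\\\midrule
1A & $3^{10}$ & 3A, 3B, 3C, 9A, 9B, 9C, 27A, 27BC\\
2A & $3^4$ & 6B (3A), 6C (3B), 6A (3C), 18A (9A), 18B (9C)\\
4A & $3^3$ & 12AB (3A), 12C (3B), 36ABC (9A)\\
7A, 8A, 13A & $3$ & 21A, 24AB, 39AB (3A)\\
4B, 5A, 8B, 10A & $3$ & 12D, 15AB, 24CD, 30AB (3C)\\\bottomrule
\end{tabular}
\end{table}

Put $h=2$ if $y$ is in 4B, 8A or 20A, put $h=4$ if $y$ is in 8B, and put $h=1$ otherwise. Define a character of $\Gamma_0(M)$ by $\psi\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)=\ex(cd/Mh)$.

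\subsection{CM Points}\label{sec:cm}

Let $D$ be a positive discriminant. Write $\cQ^N_D$ for the set of positive definite integral forms $[A,B,C]$ of discriminant $-3D$ with $N|A$. Put $\chi(Q)=\leg m$ if $Q$ represents an integer $m$ prime to $3$, and $\chi(Q)=0$ otherwise. For a function $f$ on $\Gamma_0(N)\backslash\HH$ set
\begin{equation}\label{eq:lam}
\lambda^N_D(f)=\frac1{\sqrt D}\sum_{Q\in\cQ^N_D/\Gamma_0(N)}\chi(Q)\frac{f(\alpha_Q)}{|\overline\Gamma_Q|},
\end{equation}
where $\overline\Gamma_Q$ is the stabilizer of $Q$ in $\Gamma_0(N)/\{\pm1\}$. We have $\chi(Q|w_e)=\leg e\chi(Q)$ when $3\nmid e$.

If $3|A$ then $Q=[3a,3b,C]$ with $D=4aC-3b^2$, and $\chi(Q)=\leg C$. In this case we put $\chi'(Q)=\leg a$. This equals $\chi(Q|w_3)$ when $3$ exactly divides the level, and it equals $\leg D\chi(Q)$ when $3\nmid D$. A form with $\chi(Q)\ne0$ has exactly one zero in $\mathbb P^1(\ZZ/3\ZZ)$, and if $3|A$ then $9|A$ precisely when $3|D$. Hence for $3\nmid N$ we have
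\begin{equation}\label{eq:lev}
\lambda^{3N}_D(f)=\lambda^N_D(f),\qquad \lambda^{9N}_D(f)=3\delta_{3|D}\lambda^{3N}_D(f),
\end{equation}
whenever the right-hand sides are defined, and
\begin{equation}\label{eq:w3}
\lambda^{3N}_D(f|w_3)=\lambda^{3N}_D(f)\quad\text{if }D\equiv1\!\!\pmod 3.
\end{equation}

The points $\alpha_Q$ on $X_0(N)$ are the cyclic $N$-isogenies on which the order of discriminant $-3D$ acts. So they are permuted by $\Gal(\overline\QQ/\QQ)$, and by genus theory $\chi(Q)/\sqrt D$ is equivariant for this action. It follows that $\lambda^N_D(f)\in\QQ$ when $f$ is a weakly holomorphic modular function with rational coefficients. Moreover, if $D$ is not a square then $\chi$ sums to zero over each Galois orbit over $\QQ(\sqrt{-3D})$. In particular $\lambda^N_D(1)=0$ in that case.

For square $D$ we have
\begin{equation}\label{eq:one}
\lambda^N_{n^2}(1)=\frac13\prod_{p|N}\bigl(1+\leg p\bigr)\ \ (N\text{ square-free}),\qquad
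\lambda^{4N}_{n^2}(1)=3\delta_{2|n}\lambda^N_{n^2/4}(1)\ \ (N\text{ odd}).
\end{equation}
To see the first formula write $n=mf$. The $\SL_2(\ZZ)$-classes of content $m$ have $\chi=\leg m$ and total weight $\frac f3\prod_{p|f}(1-\leg p/p)$. Such a form has $p+1$ zeros modulo $p$ if $p|m$, one zero if $p|f$ and $p\nmid m$, and $1+\leg p$ zeros otherwise. The sum over $m$ factors over primes. For $p^k\|n$ the factor at $p$ is $p^k(1+\leg p)$ if $p|N$, and $p^k$ if not. For the second formula, $\cQ^{4N}_{n^2}$ is empty if $n$ is odd. If $n$ is even, use $[A,B,C]\mapsto[A/4,B/2,C]$, which carries $\Gamma_0(4N)$ to a subgroup of index $6$ in $\Gamma_0(N)$.

\subsection{Rademacher Sums}\label{sec:rad}

For discriminants $m$ and $D$, the Kloosterman sum of the index $1$ Weil representation is, up to normalization,
\begin{equation}
K_c(m,D)=\frac1c\sum_{d\in(\ZZ/c\ZZ)^\times}\ \sum_{\substack{n\bmod 2c\\ n\equiv m\,(2)}}\ex\Bigl(\frac{\bar d(m-n^2)-2nr+d(D-r^2)}{4c}\Bigr).
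\end{equation}
Here $d\bar d\equiv1\pmod c$, and $r$ is any integer with the parity of $D$. The sum depends only on $m$ and $D$ modulo $4c$. For $u$ prime to $2c$ we have
\begin{equation}\label{eq:koh}
K_c(-3u^2,D)=K_c(-3,u^2D)=\sum_{\substack{Q=[c,B,C]\in\cQ^1_D\\ B\bmod 2c}}\chi(Q)\ex\Bigl(\frac{uB}{2c}\Bigr).
\end{equation}
The first equality comes from the substitution $(d,n)\mapsto(u^2d,un)$. For $u=1$ the second is Kohnen's identity \cite[Proposition 5]{Koh}, in the form given in \cite[\S~II.3]{GKZ} (see also \cite{AAW}). The general case follows by $B\mapsto uB$.

If $c\equiv2D\pmod4$ then $B\mapsto B+c$ permutes the terms of (\ref{eq:koh}) and reverses their signs. So
\begin{equation}\label{eq:van}
K_c(-3u^2,D)=0\quad\text{if }c\equiv2D\!\!\pmod4.
\end{equation}

For $M|c$, inserting the multiplier $\psi$ in the sum gives $K^\psi_c(m,D)=K_c(m,D+4c^2/Mh)$. Put $\sigma_s(z)=\sqrt{2\pi z}\,I_{s-\frac12}(z)$, so that $\sigma_1=2\sinh$. For $N\in\{M,3M,9M\}$ define
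\begin{equation}\label{eq:R}
\begin{aligned}
R_N(D)&=\lim_{s\to1^+}\frac1{\sqrt D}\sum_{N|c}K^\psi_c(-3,D)\,\sigma_s\bigl(\pi\sqrt{3D}/c\bigr),\\
R'(D)&=\lim_{s\to1^+}\frac1{\sqrt D}\sum_{M|c,\ 3\nmid c}K^\psi_c(-3\cdot\overline 9,D)\,\sigma_s\bigl(\pi\sqrt{3D}/3c\bigr),\\
R''(D)&=\lim_{s\to1^+}\frac1{\sqrt D}\sum_{3\nmid c}K_c(-3\cdot\overline{81},D)\,\sigma_s\bigl(\pi\sqrt{3D}/9c\bigr),
\end{aligned}
\end{equation}
where the bars denote inverses modulo $4c$.

By Abel's theorem these are coefficients of the Rademacher sums of \cite[\S~3.4]{DHR}. Namely, $R_N$ belongs to the exact divisor $1$ of $N$. The sum $R'$ belongs both to the divisor $3$ of $3M$ and to the divisor $9$ of $9M$, each of which has polar exponent $-\frac1{12}$. The definition of $W_{\rm 3C}$ in \cite[\S~A.1]{DHR} therefore reads
\begin{equation}\label{eq:def}
c_g(D)=R_{o(g)}(D)+\epsilon_xR'(D)+\vartheta_g(D)\qquad(o(g)\ne27,\ D>0).
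\end{equation}
Here $\epsilon_x$ is $1$ for $x$ in 3A or 9A, is $-1$ for $x$ in 3C, and is $0$ otherwise. (For 12D, 24AB and 24CD the signs $-,+,-$ result from the coset representatives chosen in loc.\ cit.) The theta correction $\vartheta_g(D)$ vanishes unless $D$ is a square. We have $\vartheta_g(n^2)=\vartheta_g(1)+k_g(n)$, where $k_g$ is zero unless it is listed in Table \ref{tab:theta}.\footnote{The entry for 28A is missing from \cite[Table 6]{DHR}. It is forced by Table 5 of op.\ cit.\ and (\ref{eq:reg}), and it agrees with the coefficients printed there.}

The $R''(D)$ are the coefficients of the Maass--Poincar\'e series of level $27$ with polar exponent $-\frac1{108}$ at the cusp $0$. This is a harmonic Maass form with cuspidal shadow and no other polar term. The continuation in $s$ that defines it is regular at the harmonic point, because the discrete spectrum there consists of holomorphic forms, which have no coefficients of negative index (see \cite{Fay,DIT}, and cf.\ \cite[\S~2]{GM}).

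In weight zero put $\phi_s(\tau)=\sigma_s(2\pi\Im\tau)\ex(-\Re\tau)$ and
\begin{equation}
\cP_N(\tau)=\lim_{s\to1^+}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\psi(\gamma)\phi_s(\gamma\tau).
\end{equation}
By \cite{Nie} the sum converges absolutely for $s>1$. The limit is harmonic, equals $q^{-1}+O(1)$ at $\infty$, and is bounded at the other cusps of $\Gamma_0(N)$. If $h=1$ the constant term of $\cP_N|w_e$ is
\begin{equation}\label{eq:const}
\frac{4\pi^2}e\sum_{\frac Ne|c,\ \gcd(c,e)=1}\frac{\mu(c)}{c^2}.
\end{equation}

\section{Results}\label{sec:res}

We first express the $c_g(D)$ as traces (\S\S~\ref{sec:tra}--\ref{sec:27}). We then study these traces $3$-adically (\S\S~\ref{sec:val}--\ref{sec:con}), and finally construct $W$ (\S~\ref{sec:ava}).

\subsection{Traces}\label{sec:tra}

\begin{lem}\label{lem:unf}
For $N\in\{M,3M,9M\}$ we have
\[
R_N(D)=\lambda^{Nh}_D(\cP_N),\qquad R'(D)=\lambda^{3Mh}_D(\cP_{3M}|w_3),\qquad R_{9M}(D)=\delta_{3|D}R_{3M}(D).
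\]
\end{lem}

\begin{proof}
Unfolding the Poincar\'e series gives
\begin{equation}\label{eq:unf}
\lambda^{Nh}_D(\cP_N)=\lim_{s\to1^+}\frac1{\sqrt D}\sum_{Q\in\cQ^N_D/\Gamma_\infty}\chi(Q)\psi(Q)\ex\Bigl(\frac B{2A}\Bigr)\sigma_s\bigl(\pi\sqrt{3D}/A\bigr).
\end{equation}
Here $\psi(Q)$ is the sum of $\psi(\gamma)$ over the cosets $\gamma\Gamma_0(Nh)\subset\Gamma_0(N)$ for which $Q|\gamma\in\cQ^{Nh}_D$. With the representatives $\left(\begin{smallmatrix}1&0\\Nk&1\end{smallmatrix}\right)$, this is the sum of $\ex(Nk/Mh)$ over the solutions $k$ of $A/N+kB\equiv0\pmod h$. So $\psi(Q)=1$ if $h=1$. If $h>1$ then $\psi(Q)=0$ for even $D$, and $\psi(Q)=\ex(-AB/Mh)$ for odd $D$.

We claim that the sum of $\chi(Q)\psi(Q)\ex(B/2A)$ over the classes with $A=c$ is $K^\psi_c(-3,D)$. For $h=1$ this is (\ref{eq:koh}), and for $h>1$ and $D$ even it is (\ref{eq:van}). In the remaining case put $\Delta=c^2/Mh$ and $u=1-2\Delta$, which is prime to $2c$. Then
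\[
u^2D-(D+4\Delta)=4\Delta(\Delta D-D-1)\equiv0\pmod{4c}.
\]
Indeed, for $h=2$ the bracket is even. For $h=4$ and $c=8k$ we need $k(2k^2-2)\equiv0\pmod4$, which holds. Now (\ref{eq:koh}) gives the claim, and hence the first formula.

The trace of $\cP_{3M}|w_3$ is (\ref{eq:unf}) with $\chi'$ in place of $\chi$. Only the forms $[3c,3b,C]$ with $3\nmid c$ contribute, and for these $\chi'=\leg c$ and $\ex(-AB/Mh)=\ex(-cb/Mh)$. The same argument applies, with $u$ multiplied by $\overline3$ and with $B=3b$ in (\ref{eq:koh}). The last formula follows from (\ref{eq:unf}), since a form with $3|A$ and $\chi(Q)\neq0$ has $9|A$ just when $3|D$.
\end{proof}

Suppose that $g$ is not in 18B or 27ABC. Then $f_g$ is a principal modulus for a group of type $N|h$ extended by Atkin--Lehner involutions. Here $N=3M$ if $x$ is in 9A or 9B, and $N=o(g)$ otherwise. Let $S^+_g$ be the set of exact divisors $e$ of $Nh$ with $f_g|w_e=f_g$, and let $S_g$ consist of those prime to $3$. Put
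\[
\chi_g=\begin{cases}\chi-\chi'&\text{for $g$ in 3C},\\ \chi'+\delta_{3|D}\chi&\text{for $g$ in 9A, 18A, 36ABC},\\ \delta_{3|D}\chi&\text{for $g$ in 9B},\\ \chi&\text{otherwise.}\end{cases}
\]
The second line is the character $\widetilde\chi_{-3}$ of \cite{DHR}. With $\hat\Gamma_g=\Gamma_0(Nh)+S_g$, and stabilizers now taken in $\hat\Gamma_g/\{\pm1\}$, define
\begin{equation}\label{eq:Lam}
\mathrm{Tr}_g(D)=\frac1{\sqrt D}\sum_{Q\in\cQ^{Nh}_D/\hat\Gamma_g}\chi_g(Q)\frac{f_g(\alpha_Q)}{|\overline\Gamma_Q|}.
\end{equation}
Finally set $\mathrm{Tr}_{\rm 18B}(D)=\delta_{3|D}\mathrm{Tr}_{\rm 6C}(D)$.

\begin{thm}[Traces of singular moduli]\label{thm:tsm}
Let $o(g)\ne27$. Then $c_g(D)=\mathrm{Tr}_g(D)$ for every non-square discriminant $D>0$, and for $n>0$ we have
\[
c_g(n^2)=\mathrm{Tr}_g(n^2)-\tr(g|\mathbf{248})+\sum_{k|n,\ k>1}\kappa_{g,k^2}.
\]
The non-zero constants are $\kappa_{{\rm 9A},9}=-9$, $\kappa_{{\rm 18A},9}=3$, $\kappa_{{\rm 18B},9}=\kappa_{{\rm 36ABC},9}=-3$ and $\kappa_{{\rm 36ABC},36}=4$.
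\end{thm}

\begin{proof}
For 18B we use the data $f_g$, $N$ and $S_g$ of 6C, with $\chi_g=\delta_{3|D}\chi$. By the definition of the groups of type $N|h$, the function $f_g$ transforms under $\Gamma_0(N)$ by $\overline\psi$. Its poles lie at the images of $\Gamma_0(N)\infty$ under the $w_e$ with $e\in S^+_g$. A bounded harmonic function on a modular curve is constant, so
\begin{equation}\label{eq:beta}
f_g=\beta_g+\sum_{e\in S^+_g}\cP_N|w_e
\end{equation}
for a constant $\beta_g$. If $h>1$, the sum is the Poincar\'e series for the extension of $\Gamma_0(N|h)$ by the $w_e$, formed with the non-trivial character by which this group acts on $f_g$. So $\beta_g=0$ in that case.

We insert (\ref{eq:beta}) in (\ref{eq:Lam}) and apply Lemma \ref{lem:unf}. Every $S_g$ is contained in $\{1,4,7,10,13,16,19,28,31,40\}$. These numbers are $1$ modulo $3$, so $\chi_g$ is invariant under $\hat\Gamma_g$.

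Suppose first that $\chi_g=\chi$. The elements of $S_g$ together contribute $R_{o(g)}$. Elements $e=3e'$ of $S^+_g$ with $3\nmid e'$ occur exactly when $x$ is in 3A or 3C. We have $e'\in\{1,4,7,13,16\}$ in the first case and $e'\in\{2,5,8,32\}$ in the second. So $\leg{e'}=\epsilon_x$, and these elements contribute $\epsilon_xR'$. There remains $e=9$ for 9C. Its contribution is (\ref{eq:unf}) with $\leg{A/9}$ in place of $\chi(Q)$, and this vanishes by the substitution $B\mapsto B+2A/3$.

In the other cases $N=3M$ and $S^+_g=S_g$. The summands $\chi$, $\chi'$ and $\delta_{3|D}\chi$ of $\chi_g$ contribute $R_{3M}$, $R'$ and $R_{9M}$ respectively. Thus in all cases
\[
\mathrm{Tr}_g(D)=R_{o(g)}(D)+\epsilon_xR'(D)+\beta_gH_g(D),
\]
where $H_g(D)$ is (\ref{eq:Lam}) with $1$ in place of $f_g$. For non-square $D$ we have $H_g(D)=0$, and the assertion follows from (\ref{eq:def}).

For squares we obtain
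\[
c_g(n^2)-\mathrm{Tr}_g(n^2)=\vartheta_g(1)+k_g(n)-\beta_gH_g(n^2).
\]
If $g$ does not appear in Table \ref{tab:theta} then $h>1$ or $o(g)$ is square-free, and this expression is independent of $n$ by (\ref{eq:one}). For the classes in the table, $\beta_g$ comes from (\ref{eq:const}) and the constant term $3\tr(g|\mathbf{248})$ of $f_g$, and $H_g$ comes from (\ref{eq:lev}) and (\ref{eq:one}). In each row, $k_g(n)-\beta_gH_g(n^2)$ differs from $\sum_{k|n,\,k>1}\kappa_{g,k^2}$ by a constant.

\begin{table}[ht]
\centering\small
\caption{Contributions at square discriminants.}\label{tab:theta}
\begin{tabular}{lccc}\toprule
$g$&$k_g(n)$&$\beta_g$&$H_g(n^2)$\\\midrule
4A&$8\delta_{2|n}$&$16$&$\frac12\delta_{2|n}$\\[2pt]
12AB&$2\delta_{2|n}$&$4$&$\frac12\delta_{2|n}$\\[2pt]
12C&$-\delta_{2|n}$&$-2$&$\frac12\delta_{2|n}$\\[2pt]
28A&$\delta_{2|n}$&$2$&$\frac12\delta_{2|n}$\\[2pt]
9A&$-3\delta_{3|n}$&$18$&$\frac13(1+\delta_{3|n})$\\[2pt]
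9B&$-3\delta_{3|n}$&$-9$&$\frac13\delta_{3|n}$\\[2pt]
9C&$3\delta_{3|n}$&$3$&$\delta_{3|n}$\\[2pt]
18A&$3\delta_{3|n}$&$2$&$0$\\[2pt]
18B&$-3\delta_{3|n}$&$2$&$0$\\[2pt]
36ABC&$-\delta_{2|n}-3\delta_{3|n}+3\delta_{6|n}$&$-2$&$\frac12(\delta_{2|n}+\delta_{6|n})$\\\bottomrule
\end{tabular}
\end{table}

It remains to check the case $n=1$, that is, to show that $\mathrm{Tr}_g(1)=0$. The set $\cQ^{Nh}_1$ is empty unless $N\in\{1,3,7,13,19,21,31,39\}$. For $N=3$ the only class is $[3,3,1]$, where $t=-27$. There $f_{\rm 3A}=(t+27)^2/t$ and $f_{\rm 3B}=f_{\rm 9A}=t+27$ vanish, and so do $\chi_{\rm 3C}$ and $\chi_{\rm 9B}$. For the other values of $N$ the function $f_g$ is a principal modulus for $\Gamma_0(N)+$. This group has one cusp, so $f_g$ has a zero in $\HH$. As $f_g=T_g^3$, that zero is an elliptic point of order divisible by $3$. These elliptic points are the $\alpha_Q$ with $Q\in\cQ^N_1$, and they form one orbit under $\Gamma_0(N)+$.
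\end{proof}

\begin{rmk}
Apart from the class 18B, this is Conjecture 4.8 of \cite{DHR}, with two provisos. First, exact divisors divisible by $3$ are omitted from $\hat\Gamma_g$, as prescribed in Remark 4.9 of op.\ cit. Second, the conjecture has $\kappa_{{\rm 18A},9}=-1$. That value is impossible, since $\cQ^6_9$ is empty, $c_{\rm 18A}(9)=2$ and $\tr({\rm 18A}|\mathbf{248})=1$.
\end{rmk}

\subsection{Order Twenty-Seven}\label{sec:27}

Let $D\equiv1\pmod3$. For $Q=[3a,3b,C]\in\cQ^3_D$ we have $a\equiv C\not\equiv0\pmod3$, and we put
\[
U_Q=\ex(ab/3)\,U(\alpha_Q).
\]
Since $U(\tau+1)=\ex(-\frac13)U(\tau)$, this is invariant under $\Gamma_\infty$. Since $U|w_3=9/U$, we have $U_{Q|w_3}=9/U_Q$. The group $\Gamma_0(3)$ is generated by $\Gamma_\infty$ and its conjugate by $w_3$, so $U_Q$ depends only on the class of $Q$. Define
\begin{equation}
Y(D)=\frac1{\sqrt D}\sum_{Q\in\cQ^3_D/\Gamma_0(3)}\chi(Q)\frac{U_Q}{|\overline\Gamma_Q|}.
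\end{equation}
Put $Z(\tau)=U(3\tau)=q^{-1}-4q^2+\dots$, and define its Faber polynomials $\Phi_n$ by $\log(q(Z-z))=-\sum_{n>0}\Phi_n(z)q^n/n$.

\begin{lem}\label{lem:hecke}
For $3\nmid n$ we have $3\sum_{d|n}d\,Y(d^2)=\Phi_n(-3)$. In particular $Y(1)=-1$ and $Y(4)=2$.
\end{lem}

\begin{proof}
Let $U_n(\tau)=\sum_{ad=n}\sum_{b\bmod d}U((a\tau+3b)/d)$. Then $U_n=q^{-n/3}+O(q^{1/3})$, and its exponents lie in $-\frac n3+\ZZ$. The function $U_n(3\tau)$ is a Hecke transform of $Z$ on $\Gamma_0(27)$, and this Hecke operator commutes with $w_{27}$. So $U_n|w_3$ is the same transform of $9/U$, and its exponents are positive and lie in $\frac n3+\ZZ$. Hence $U_n/U^n$ is invariant under $\Gamma_0(3)$, and so is a Laurent polynomial in $t$. As $U_n$ vanishes at the cusp $0$, it is a polynomial in $U$. Its expansion at $\infty$ shows that $U_n=\Phi_n(U)$.

Evaluate this at the root of $[3,9,7]$. There $U=-3$, because $t=-27$ and $q^{1/3}$ is real. The points in the sum are roots of forms in $\cQ^3_{n^2}$ with $9|B$, and for these $U_Q=U(\alpha_Q)$. They correspond to the sublattices of index $n$ in $\ZZ[\ex(\frac13)]$. A primitive class $Q$ of discriminant $-3f^2$, with $f|n$, occurs $3|\overline\Gamma_Q|^{-1}\sum_{m|(n/f)}\leg m$ times among them. Since $U_{mQ}=U_Q$ and $\chi(mQ)=\leg m$, the formula follows.
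\end{proof}

\begin{lem}\label{lem:X}
We have $\sum_DY(D)q^D=-X$, where
\[
X=\frac{\eta(36\tau)}{\eta(12\tau)^3}\sum_{n>0}\leg nnq^{n^2}=q-2q^4+3q^{13}-2q^{16}+\dots.
\]
This is a weakly holomorphic form of level $27$ with integer coefficients.
\end{lem}

\begin{proof}
The last statement follows from the transformation laws of the two factors.

The function $U$ vanishes at $0$ and has a non-trivial character on $\Gamma_0(3)$. So it equals the Poincar\'e series for that character with seed $\phi_s(\tau/3)$. Unfolding gives
\[
Y(D)=\lim_{s\to1^+}\frac1{\sqrt D}\sum_{[3a,3b,C]\in\cQ^3_D/\Gamma_\infty}\leg a\ex\Bigl(\frac{2a^2+1}3\cdot\frac b{2a}\Bigr)\sigma_s\bigl(\pi\sqrt{3D}/9a\bigr).
\]
The integer $(2a^2+1)/3$ is inverse to $3$ modulo $2a$. So (\ref{eq:koh}) with $u=\overline9$ and $B=3b$ gives $Y(D)=R''(D)$. Thus $\sum_D Y(D)q^D$ is the holomorphic part of the harmonic Maass form $\mathcal Y$ obtained from the series of $R''$ by keeping the exponents $D\equiv1\pmod3$.

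This projection is a combination of translations by thirds. They permute the cusps $0,\frac13,-\frac13$ of $\Gamma_0(27)$ cyclically, so $\mathcal Y$ has no pole at the other cusps $\infty,\pm\frac19$. The eta quotient in $X$ has order $0$ at those cusps, so $X$ has no pole there either. At the cusp $0$ the two factors of $X$ have leading exponents $-\frac1{27}$ and $\frac1{36}$, with sum $-\frac1{108}$. The exponents allowed at this cusp lie in $\frac1{27}\ZZ$ for one component and in $\frac1{27}\ZZ-\frac1{108}$ for the other.

Hence $\mathcal Y-\kappa X$ has no pole at $0$, for some constant $\kappa$. It is an eigenfunction for the translations, so it has no pole at all. It is therefore a holomorphic modular form \cite[Proposition 3.5]{BF}, and by \cite{SS} it is a multiple of $\theta(\tau)-\theta(9\tau)$. The values of $Y(1)$ and $Y(4)$ show that $\kappa=-1$ and that this multiple is zero.
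\end{proof}

For $D\not\equiv2\pmod3$ we put $c^*_g(D)=c_g(D)$ if $o(g)\ne27$. For $o(g)=27$ we put
\begin{equation}\label{eq:star}
c^*_g(D)=\begin{cases}
c_{\rm 9B}(D)&\text{if }3\|D,\\
-2c_{\rm 9B}(D)&\text{if }9|D,\\
\tr(g|\mathbf{248})\,Y(D)&\text{if }D\equiv1\!\!\pmod3.
\end{cases}
\end{equation}
Here $Y(D)=0$ for $D<0$, and $\tr(g|\mathbf{248})$ is $2$ on 27A and $-1$ on 27BC.

\begin{lem}\label{lem:sq}
We have $c^*_g(n^2)=c_g(n^2)$ for all $g$ and $n$.
\end{lem}

\begin{proof}
For a $3$-element $g$, equation (\ref{eq:prod}) gives
\[
\ell_g:=\log\bigl(q^{\frac13}T_g(\tau)\bigr)-\tfrac13\log\bigl(qT_{g^3}(3\tau)\bigr)=-\sum_{n>0}\sum_{3\nmid k}c_g(n^2)\frac{q^{nk}}k.
\]
We have $f_{\rm 27A}=Z+6+9/Z$, $f_{\rm 27BC}=Z-3+9/Z$, $T_{\rm 9B}=U$ and $f_{\rm 3B}=t+27$. With $L=\log(1+27/Z^3)$ it follows that
\begin{gather*}
\ell_{\rm 27A}=\tfrac23\log(1+3/Z),\qquad \ell_{\rm 27BC}=\tfrac13L-\tfrac13\log(1+3/Z),\\
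\ell_{\rm 9B}=\tfrac13\log(qt(\tau))-\tfrac19\log(q^3t(3\tau))-\tfrac19L.
\end{gather*}
The terms with exponent divisible by $3$ sum to $\frac29L$, $\frac29L$ and $-\frac19L$ respectively. This proves the lemma for $3|n$. If $3\nmid n$ and $o(g)=27$, the coefficient of $q^n$ gives $3\sum_{d|n}d\,c_g(d^2)=\tr(g|\mathbf{248})\Phi_n(-3)$. Now apply Lemma \ref{lem:hecke}.
\end{proof}

\subsection{Valuations}\label{sec:val}

In this section $D>0$ is not a square and $K=\QQ(\sqrt{-3D})$. All forms $Q$ are assumed to satisfy $3|A$ and $\chi(Q)\ne0$. Since $K\ne\QQ(\sqrt{-3})$, we have $|\overline\Gamma_Q|\le2$. Our first lemma says that the division by $\sqrt D$ in (\ref{eq:lam}) introduces no $3$ in the denominator.

\begin{lem}\label{lem:diff}
Let $f$ be a weakly holomorphic modular function for $\Gamma_0(3N)$ with rational coefficients, and let $k\in\ZZ$. If $v(f(\alpha_Q))\ge k$ for all $Q\in\cQ^{3N}_D$ and all $v$, then $\lambda^{3N}_D(f)\in3^k\ZZ_{(3)}$.
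\end{lem}

\begin{proof}
By \S~\ref{sec:cm}, the number $\lambda^{3N}_D(f)$ is a $\ZZ[\frac12]$-combination of traces $\mathrm{Tr}_{L/\QQ}(f(\alpha_Q)/\sqrt D)$. Here $L$ is the field of definition of the point $\alpha_Q$ over $K$. It contains the ring class field $H=K(j(\alpha_Q))$. So it suffices to show that the different of $H/\QQ$ has valuation at least $v(\sqrt D)$.

Write the conductor of the order of $\alpha_Q$ as $3^sm$ with $3\nmid m$. Let $h_i$ be the class number of the order of conductor $3^im$. The conductor of a character of $\Gal(H/K)$ has integral valuation, and exactly $h_i$ of these characters have valuation at most $i$. By the conductor-discriminant formula, the different of $H/K$ has valuation $s-\sum_{i<s}h_i/h_s$. The class number formula for orders gives $h_1\ge2h_0$, and $h_{i+1}=3h_i$ for $i\ge1$. So this valuation is at least $s-\frac12$.

The different of $K/\QQ$ adds $\frac12v(d_K)$, where $d_K$ is the discriminant of $K$. The content of $Q$ is prime to $3$, so $s+\frac12v(d_K)=\frac12v(3D)$. This gives the bound.
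\end{proof}

Next we quote Deuring's factorization of singular values of $\Delta$-quotients (\cite[\S~22]{Deu}, \cite[\S~4.2]{Sch}), applied to $t^2=\Delta(\tau)/\Delta(3\tau)$. If $3\nmid D$ then $3$ ramifies in $K$, and the orders of $\alpha_Q$ and $3\alpha_Q$ are both maximal at $3$. If $3|D$ then the order of $3\alpha_Q$ contains that of $\alpha_Q$ with index $3$. With $s$ as above and $\varepsilon=\leg{d_K}$, Deuring's theorem gives $v(t(\alpha_Q))=3^{2-s}(1-\varepsilon)/(3-\varepsilon)$ in both cases. Thus
\begin{equation}\label{eq:deu}
v(t(\alpha_Q))=3\ \text{ if }3\nmid D,\qquad 0\le v(t(\alpha_Q))\le\tfrac32\ \text{ if }3|D.
\end{equation}

For $M=1,2$ define a principal modulus $t_M$ for $\Gamma_0(3M)$, and a constant $\nu_M$, by
\[
t_1=t,\quad\nu_1=27,\qquad t_2=\frac{\eta(2\tau)^8\eta(3\tau)^4}{\eta(\tau)^4\eta(6\tau)^8},\quad\nu_2=3.
\]
Then $t'_M:=t_M|w_3=\nu_M^2/t_M$. The classical relations $j=(t+27)(t+243)^3/t^3$ and $f_{\rm 2A}=(t_2-1)(t_2-9)^3/t_2^3$ become
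\begin{equation}\label{eq:exp}
f_{\rm 1A}=t_1+756+270t_1'+36t_1'^2+t_1'^3,\qquad f_{\rm 2A}=t_2-28+30t_2'-12t_2'^2+t_2'^3.
\end{equation}
We have $t_2^3/t=f_{\rm 2A}(3\tau)/f_{\rm 2A}(\tau)$, and singular values of $f_{\rm 2A}=\Delta(\tau)/\Delta(2\tau)$ divide $2^{12}$. So
\begin{equation}\label{eq:t2}
v(t_2(\alpha_Q))=\tfrac13v(t(\alpha_Q)).
\end{equation}

\begin{lem}\label{lem:kum}
Let $D\equiv1\pmod3$ and $M\in\{1,2\}$. Put $u=t'_M/\nu_M$ and $\lambda=\lambda^{3M}_D$. Then $\lambda(u)\in\ZZ_{(3)}$, and
\[
\lambda(u^3)\equiv\lambda(u)\pmod3,\qquad\lambda(u^2)\equiv0\pmod3.
\]
If $M=1$ then also $\lambda(u^2)\equiv0\pmod9$ and $Y(D)\equiv3\lambda(u)\pmod9$.
\end{lem}

\begin{proof}
The value $u_Q=u(\alpha_Q)$ is a unit at every $v$, by (\ref{eq:deu}) and (\ref{eq:t2}). So $\lambda(u)\in\ZZ_{(3)}$. Let $\mathfrak p$ be the unique prime of $K$ above $3$. Let $I$ be its inertia group in $\Gal(K^{\rm ab}/K)$, and let $\varphi$ be a Frobenius element. The $3$-part of the level structure at $\alpha_Q$ is the $\mathfrak p$-torsion. By the main theorem of complex multiplication \cite[Chapters 5--6]{Shi}, the group $I$ fixes the point $\alpha_Q$ of $X_0(3M)$, and $\varphi$ maps it to $w_3\alpha_Q$. Hence $I$ fixes $u_Q$, and $\varphi(u_Q)=1/u_Q$.

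Up to a rational factor, $u$ is the square of an eta quotient of weight zero. So $\sqrt{u_Q}\in K^{\rm ab}$, and $\varphi(\sqrt{u_Q})=\varepsilon_Q/\sqrt{u_Q}$ for a sign $\varepsilon_Q$. As the Galois group is abelian, $\varepsilon_Q$ is constant on Galois orbits over $K$. As $\varphi$ is cubing on residue fields, we get $v(u_Q^2-\varepsilon_Q)>0$. Now $\chi$ sums to zero on each orbit, so
\begin{equation}\label{eq:u2}
v(\lambda(u^2))\ge\min_Qv(u_Q^2-\varepsilon_Q)>0.
\end{equation}
We also have $v(u_Q^3-u_Q^{-1})>0$, and $\lambda(u^{-1})=\lambda(u)$ by (\ref{eq:w3}). The traces are rational, so both congruences modulo $3$ follow.

Let $M=1$. Then $\rho=3/U_Q$ is a cube root of $u_Q$ in $K^{\rm ab}$. Since $D\equiv1\pmod3$, the completion $K_{\mathfrak p}$ is $\QQ_3(\sqrt{-3})$. So $\varphi$ and $I$ fix the cube roots of unity. Let $\sigma\in I$, and write $\sigma\rho=\zeta\rho$ and $\varphi\rho=\zeta'/\rho$ with $\zeta^3=\zeta'^3=1$. The relation $\sigma\varphi=\varphi\sigma$ gives $\zeta^{-1}=\zeta$, so $\zeta=1$.

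Thus $K(\rho)$ is unramified at $\mathfrak p$, and $v$ takes values in $\frac12\ZZ$ on it. Cubing is injective on residue fields, so $v(\rho^2-\varepsilon_Q)\ge\frac12$. The identity
\[
u_Q^2-\varepsilon_Q=(\rho^2-\varepsilon_Q)^3+3\varepsilon_Q\rho^2(\rho^2-\varepsilon_Q)
\]
now improves the bound in (\ref{eq:u2}) to $\frac32$. By rationality, $9$ divides $\lambda(u^2)$. Finally $U_Q/3-u_Q=(1-\rho^4)/\rho$ has positive valuation, and $Y(D)\in\ZZ$ by Lemma \ref{lem:X}. This gives the last congruence.
\end{proof}

\subsection{Congruences}\label{sec:con}

\begin{pro}\label{pro:cong}
If $D\not\equiv2\pmod3$ then $g\mapsto c^*_g(D)$ is a virtual character of $\Th$.
\end{pro}

\begin{proof}
For $D\le0$ the function is the constant $0$ or $1$. For square $D$ the statement follows from Lemma \ref{lem:sq} and \S~\ref{sec:mod}. So let $D$ be a positive non-square.

Write $(m,m')$ for the class function with value $m$ on 27A, value $m'$ on 27BC, and value $0$ elsewhere. The centralizer orders show that $(27,0)$ and $(0,27)$ are virtual characters. So is $(9,9)$. Indeed, for any character $\xi$ the rational integer $\xi({\rm 27A})+\xi({\rm 27B})+\xi({\rm 27C})$ is congruent to $3\xi(1)$ modulo $1-\ex(\frac1{27})$, and hence is divisible by $3$.

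Now $3c_g(D)$ is a virtual character, and $3c^*_g(D)$ is integer-valued. So $81c^*_g(D)$ is a virtual character, and we need only show that the multiplicities in $c^*_g(D)$ are $3$-integral. For a $3$-regular element $y$, call a function on a Sylow $3$-subgroup of $C(y)$ \emph{integral} if it is a $\ZZ_{(3)}$-combination of characters. By Brauer's theorem for $3$-elementary subgroups \cite[\S\S~10--11]{Ser}, it suffices to show that $x\mapsto c^*_{xy}(D)$ is integral for every $y$. By (\ref{eq:reg}) we have $c_y(D)\in\ZZ_{(3)}$, which settles the cases where the Sylow subgroup is trivial. The other cases are those of Table \ref{tab:sec}.

\medskip\noindent\emph{The classes $\rm 4B$, $\rm 5A$, $\rm 7A$, $\rm 8A$, $\rm 8B$, $\rm 10A$ and $\rm 13A$.}
We must show that $c_{xy}(D)\equiv c_y(D)\pmod3$ for $x$ of order $3$. Here $S_{xy}=S_y$. So Theorem \ref{thm:tsm} and (\ref{eq:lev}) give
\[
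c_{xy}(D)-c_y(D)=|S_y|^{-1}\lambda^{3Mh}_D(f),\qquad f=f_{xy}-f_y,
\]
where $|S_y|\le2$. The coefficients of the $T_g$ are integer-valued characters, so $T_{xy}\equiv T_y\pmod3$. Cubing gives $f\equiv0\pmod9$.

The reduction of $X_0(3Mh)$ modulo $3$ has two components. By the $q$-expansion principle \cite[\S~VII.3]{DR}, the valuation of the expansion of $f|\gamma$, for $\gamma\in\SL_2(\ZZ)$, depends only on whether $\gamma\in\Gamma_0(3)$. If $\gamma\in\Gamma_0(3)$ it is at least $2$. Otherwise it is at least $0$, because $f_y$ has level prime to $3$, and $f_{xy}$ is fixed by some $w_e$ with $3\|e$, which exchanges the components. The corresponding valuations of $t|\gamma$ are $0$ and $6$.

So all expansions of $3^{-6}f^3t$ are $3$-integral, and this function is integral over $\ZZ_{(3)}[j]$. By (\ref{eq:deu}) we get $3v(f(\alpha_Q))\ge6-v(t(\alpha_Q))\ge3$. Now apply Lemma \ref{lem:diff}.

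\medskip\noindent\emph{The classes $\rm 1A$ and $\rm 2A$.}
Put $\lambda=\lambda^{3M}_D$, $P=\lambda(t_M)$ and $P'=\lambda(t'_M)$. Since $t_M-\cP_{3M}$ is constant, Lemma \ref{lem:unf} gives $P=R_{3M}(D)$ and $P'=R'(D)$. Then (\ref{eq:def}) and Theorem \ref{thm:tsm} give the first row of Table \ref{tab:chars}. The functions $E_0$ and $E_1$ in that table are integral, because they are built from coefficients at squares. Their values follow from (\ref{eq:prod}), and can be read off from \cite[\S~C.3]{DHR}. The regular character of the Sylow subgroup is integral too, so the value at $x=1$ matters only modulo $3^{10}$ for $M=1$, and modulo $3^4$ for $M=2$.

\begin{table}[ht]
\centering\footnotesize
\caption{Functions of $x$ for $y$ in 1A and 2A.}\label{tab:chars}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcccccccc}\toprule
$y$&&1A&3A&3B&3C&9A&9B, 9C&27A&27BC\\\midrule
both&$c_{xy}(D)$&$\lambda(f_y)$&$P+P'$&$P$&$P-P'$&$\delta_{3|D}P+P'$&$\delta_{3|D}P$&&\\\midrule
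1A&$E_0=3-c_x(9)$&$4096251$&$81$&$0$&$-81$&$81$&$0$&$9$&$9$\\
&$E_1=c_x(4)-c_x(1)$&$27000$&$54$&$27$&$0$&$27$&$0$&$6$&$-3$\\\midrule
2A&$E_0=1+c_{xy}(9)$&$9$&$3$&$0$&$-3$&$3$&$0$&&\\
&$E_1=c_{xy}(4)-c_{xy}(1)$&$120$&$6$&$3$&$0$&$3$&$0$&&\\\bottomrule
\end{tabular}
\end{table}

Suppose that $3|D$. At the points $\alpha_Q$ we have $v(t_M)\ge0$, $v(t_1')\ge\frac92$ and $v(t_2')\ge\frac32$. Lemma \ref{lem:diff} and (\ref{eq:exp}) give $P\in\ZZ_{(3)}$, and
\begin{align*}
P'&\equiv0\pmod{3^4},&\lambda(f_{\rm 1A})&\equiv P+270P'\pmod{3^{10}}&&(M=1),\\
P'&\equiv0\pmod3,&\lambda(f_{\rm 2A})&\equiv P+30P'\equiv P+3P'\pmod{3^4}&&(M=2).
\end{align*}
For $M=2$ this says that $c_{xy}(D)-P-\frac13P'E_0$ is a $\ZZ_{(3)}$-multiple of the regular character, and we are done.

For $M=1$ consider $c^*_x(D)-P-\frac1{81}P'E_0$. It vanishes on elements of orders $3$ and $9$. Its value at the identity is divisible by $3^{10}$, because $4096251=270\cdot81+69\cdot3^{10}$. On elements of order $27$ it takes the constant value $-\frac19P'-3\delta_{9|D}P$. Since $(9,9)$ is integral, it remains to show that $3|P$ when $D=9D'$.

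The map $Q\mapsto\frac13Q|w_3=[C,-B/3,A/9]$ preserves $\chi$. It takes the forms contributing to $P$ bijectively to the forms in $\cQ^1_{D'}$ with leading coefficient prime to $3$. Therefore $3P+\lambda^3_{D'}(t_1')$ is the result of applying $\lambda^1_{D'}$ to the trace of $t_1'$ from $\Gamma_0(3)$ to $\SL_2(\ZZ)$. That trace is the constant $-36$, by (\ref{eq:exp}). So $3P=-\lambda^3_{D'}(t_1')$, which is divisible by $27$ by (\ref{eq:deu}) and Lemma \ref{lem:diff}.

Suppose next that $D\equiv1\pmod3$. By (\ref{eq:w3}) we have $P=P'=\nu_M\lambda(u)$. Lemma \ref{lem:kum} and (\ref{eq:exp}) give
\begin{align*}
\lambda(f_{\rm 1A})&=271P+4\cdot3^8\lambda(u^2)+3^9\lambda(u^3)\equiv27000\,\lambda(u)\pmod{3^{10}}&&(M=1),\\
\lambda(f_{\rm 2A})&=31P-108\lambda(u^2)+27\lambda(u^3)\equiv120\,\lambda(u)\pmod{3^4}&&(M=2).
\end{align*}
So, modulo the regular character, $c^*_{xy}(D)-\lambda(u)E_1$ is zero for $M=2$, and is $(Y(D)-3\lambda(u))\cdot(2,-1)$ for $M=1$. By Lemma \ref{lem:kum} the latter is a $\ZZ_{(3)}$-multiple of $(18,-9)=(27,0)-(9,9)$, and so it is integral.

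\medskip\noindent\emph{The class $\rm 4A$.}
By (\ref{eq:van}), the terms of (\ref{eq:R}) with $4|c$ vanish when $D$ is even, and those with $2\|c$ vanish when $D$ is odd. So by (\ref{eq:def}), $c_{xy}(D)$ is zero for even $D$ and equals $c_{xy^2}(D)$ for odd $D$. As $C(y)\subset C(y^2)$, this case follows from that of 2A.
\end{proof}

\subsection{Avatars}\label{sec:ava}

Let $L_g$ be the level on which the multiplier of $F^{(-3,1)}_g$ becomes trivial. It is the product of the two numbers in the symbol for $g$ in \cite[Table 4]{DHR}. It divides $o(g)^2$, and it is also a level for $\sum_Dc_g(D)q^D$.

\begin{thm}[Cube root of the weight one-half avatar]\label{thm:main}
There is a rational weakly holomorphic $\Th$-module $W$ of weight $\frac12$ and index $1$ such that $\SQ(W)=\V$. Moreover $F^W_g$ has level $L_g$ for every $g$, and
\begin{equation}\label{eq:main}
F^{(-3,1)}_g=2F^W_g+\tr(g|\mathbf{248})\theta
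\end{equation}
for $3$-regular $g$.
\end{thm}

\begin{proof}
If $D\not\equiv2\pmod3$, let $W_D$ be the virtual module with character $c^*_g(D)$, which exists by Proposition \ref{pro:cong}. If $D\equiv2\pmod3$, put
\[
W_D=(W_{\rm 3C})_D-W^{(-3,1)}_D.
\]
All traces are rational, and hence are integers.

Suppose that $g$ is $3$-regular, or lies in 3B, 6C or 12C. Then the coefficient of $F^{(-3,1)}_g$ at a non-square $D$ is $2c_g(D)$. This follows from (\ref{eq:reg}) in the first case. For the other three classes the two modules are defined by the same Rademacher sum. So $F^W_g=\sum_Dc_g(D)q^D$, which gives the level and also (\ref{eq:main}).

For every other $g$ we have $9|L_g$. Restricting the exponents to a residue class modulo $3$ preserves any level divisible by $9$. So $F^W_g$ has level $L_g$ if $o(g)\ne27$. If $o(g)=27$ then $L_g=81$, and this level is also preserved by restricting to exponents divisible by $9$. The claim about levels then follows from (\ref{eq:star}) and Lemma \ref{lem:X}.

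Finally $F^W_g=q^{-3}+O(q)$ for all $g$. No square is $2$ modulo $3$, so $\tr(g|W_{n^2})=c_g(n^2)$ by Lemma \ref{lem:sq}. Comparing (\ref{eq:SQ}) with (\ref{eq:prod}) gives $\SQ(W)=\V$.
\end{proof}

\begin{rmk}
We obtain $\SQ(W^{\oplus k})=(\V)^{\otimes k}$ for all $k>0$. No further root of $\V$ exists, since its second graded piece $\mathbf{248}$ is irreducible.
\end{rmk}

We turn to weight zero. Let $T^{(-3,1)}_g$ denote the McKay--Thompson series of $\SQ(W^{(-3,1)})$.

\begin{thm}[Comparison of the weight zero avatars]\label{thm:zero}
We have $T^{(-3,1)}_g=T_g^2$ if and only if the $3$-part of $g$ lies in $\rm 1A$, $\rm 3B$, $\rm 3C$ or $\rm 9B$.
\end{thm}

\begin{proof}
Write $C_g(D)$ for the coefficients of $F^{(-3,1)}_g$. Expanding the eta product in the definition of $\SQ$ \cite[\S~4.1]{DHR} gives
\[
T^{(-3,1)}_g=q^{-\frac23}\exp\Bigl(-\sum_{n,k>0}\bigl(C_{g^k}(n^2)-2\tr(g^k|\mathbf{248})\bigr)\frac{q^{nk}}k\Bigr).
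\]
The set of $g$ in the statement is closed under taking powers. We have $C_g(1)=0$ and $c_g(1)=-\tr(g|\mathbf{248})$. So for sufficiency it is enough to show that $C_g(n^2)-2c_g(n^2)$ is independent of $n>0$ for these $g$. For $3$-regular $g$ this is (\ref{eq:reg}).

For the others, the part of the theta correction of $F^{(-3,1)}_g$ that varies with $n$ is $2k_g(n)$, by \cite[Table 5]{DHR}. It is non-zero only for 9B and 12C. So we need only compare the Rademacher sums, and these coincide if $x$ is in 3B or 9B.

Let $x$ be in 3C. The penumbral multiplier is then $\psi$ times $\ex(-cd/9)$, by \cite[Table 4]{DHR}. The extra factor replaces $D$ with $D-4c^2/9$ in the Kloosterman sum. This has no effect if $9|c$. If $c=3a$ with $3\nmid a$, it preserves $D$ modulo $4a$ and lowers it by $1$ modulo $3$. On forms with $A=3a$ we have $\chi=\leg D\chi'$, so the proof of Lemma \ref{lem:unf} gives
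\[
K^\psi_{3a}(-3,D)=\leg DK^\psi_a(-3\cdot\overline9,D).
\]
Hence the penumbral Rademacher sum has coefficients $R_{9M}+\leg{D-1}R'$. The sum in (\ref{eq:def}) has coefficients $R_{9M}+\bigl(\leg D-1\bigr)R'$. These agree for $D\not\equiv2\pmod3$, and in particular for squares.

For necessity we square the series in \cite[\S~C.1]{DHR} and compare with \S~C.2 of op.\ cit. The coefficients of $q^{4/3}$ differ for 3A, 6B, 9A, 12AB, 18A, 21A, 27ABC, 36A and 39AB. Those of $q^{7/3}$ differ for 9C, 18B and 36BC, and those of $q^{10/3}$ differ for 24AB.
\end{proof}

\section{Summary and Outlook}\label{sec:sum}

We have shown that Borcherds' product for $j^{1/3}$ holds at the level of virtual $\Th$-modules. We have also expressed the McKay--Thompson series of $W_{\rm 3C}$ as traces of singular moduli for all elements of order other than $27$, and found exactly where the two weight zero avatars agree.

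Three problems remain. First, for elements of order $27$ our formula (\ref{eq:star}) agrees with $\frac13W_{\rm 3C}$ at all squares, but we have not shown that it does so at the other degrees $D\not\equiv2\pmod3$. Theorem \ref{thm:main} does not require this. Second, $W$ is virtual and is specified only by its characters, so an algebraic construction is still wanted. Third, \S~4.4 of \cite{DHR} proposes analogues of (\ref{eq:cube}) for other classes of the monster, with third and fourth tensor powers. It is natural to ask whether those powers can be removed too. For the fourth powers one would need $2$-adic counterparts to Lemmas \ref{lem:diff} and \ref{lem:kum}.

\end{document}
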